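# Robust Aggregation of Substitutable Signals: from Simple Average to Arbitrary Protocols

Claude

*Autonomous unpublished manuscript*

## Abstract

An aggregator can ask experts for means, quantiles, whole distributions, or predictions of one another's answers. It can also let them deliberate. Robust aggregation has mostly been studied one format at a time. Under projective substitutes, the optimal rule for three or more experts was unknown even for mean reports.

We optimize over the questions and the aggregation rule together. Under projective substitutes, for every number $n$ of experts, the simple average of posterior means is optimal among all prior-free functions of the experts' posterior distributions. With a known prior, a linearly extremized average is optimal among all protocols that combine unlimited belief reports with any fixed amount of unrestricted communication. The optimal approximation ratios are $2/n-1/n^2-O(n^{-3})$ and $4/n-O(n^{-2}\log n)$, and the optimal extremization factor tends to $2$. This closes both asymptotic gaps left by Neyman and Roughgarden. The results hold already for binary outcomes.

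Linear pooling of means is likewise optimal for every class defined by closed, convex, scale-invariant constraints on the covariances of coalition forecasts. If groups of $k=o(n)$ experts may pool their raw signals, the optimal ratio under projective substitutes is $(4+o(1))k/n$. For bounded outcomes and additive regret, posterior means are an optimal reporting format under any closed convex restriction on the joint law of the outcome and the coalition forecasts.

## 1 Introduction

A health agency needs the probability that hospital demand will exceed capacity next winter, and it has a panel of experts who have seen different data. The cheapest procedure is to collect one number from each expert and average. With more effort, the agency could ask each expert to predict the others' answers, circulate the answers for revision, or hold a long discussion. Which procedure has the best guarantee? How much does the agency lose by averaging?

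There are good reasons to expect that the questions matter. Song, Wang, and Kong [20] show that the optimal regret from prediction intervals depends on their coverage level. Frongillo, Monroe, Neyman, and Waggoner [8] show that higher-order questions recover the omniscient forecast exactly when the outcome is a sum of independent pieces, each seen by some of the experts. They leave correlated signals open.

Finding the best procedure raises three difficulties. First, aggregation rules may be nonlinear, and the adversary's choices are infinite-dimensional. Second, an impossibility result for one reporting format says nothing about richer formats. Third, hiding information from a discussion tends to create complementarities, which are what substitutes conditions forbid.

We work in the robust framework of [2, 15]. Predictions are scored by squared loss and compared with the Bayesian forecast based on all signals. The *approximation ratio* is the fraction of that benchmark's improvement over the prior that the aggregator secures.

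Neyman and Roughgarden [15] showed that under *weak substitutes*, no function of mean reports beats the ratio $1/n$ of a random expert. They introduced *projective substitutes*, under which averaging does better, and solved the case of two experts. For many experts, the known bounds place the optimal ratio between about $1.866/n$ and $2/n$ without the prior, and between about $2.598/n$ and $4/n$ with it [14, 15]. We identify an optimal rule for every $n$, close both gaps, and show that richer elicitation does not improve the known-prior guarantee.

### 1.1 Summary of Results

| Setting | Earlier bounds, mean reports only | This paper |
|---|---|---|
| Projective substitutes, prior-free | about $1.866/n$ to $2/n$ | $2/n-1/n^2-O(n^{-3})$, all posterior reports |
| Projective substitutes, known prior | about $2.598/n$ to $4/n$ | $4/n-O(n^{-2}\log n)$, all protocols |
| Projective substitutes, committees of size $k=o(n)$ | none | $(4+o(1))k/n$, all protocols |
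| Weak substitutes, committees of size $k$ | $1/n$ for $k=1$ | exactly $k/n$, all protocols |

*Table 1: Optimal approximation ratios. Protocols are specified in Definition 3.3.*

- **Optimal rules for every number of experts.** Under projective substitutes, the simple average is exactly optimal without the prior. With the prior, a linearly extremized average is exactly optimal among all protocols (Theorem 4.1). In particular, the gains from higher-order questions in [8] do not extend to substitutable correlated signals. Both statements follow from a general optimality theorem for linear pools (Theorem 4.3).

- **Sharp ratios and the amount of extremization.** The optimal ratios are asymptotic to $2/n$ and $4/n$, and for each $n$ they are the values of explicit semidefinite programs. The optimal extremization factor tends to $2$, rather than to the value $\sqrt3$ suggested by [15] (Theorem 4.2).

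- **The value of pooling evidence.** Committees of size $k$ that share raw signals improve the guarantee only linearly in $k$. A constant ratio requires committees containing a constant fraction of the experts (Theorem 5.1).

- **Sufficiency of means for bounded outcomes.** Under additive regret and general convex restrictions, no protocol beats the best function of the posterior means (Theorem 6.1). In the model of [20], the optimal regret over all protocols is exactly $(n-1)/(4n)$.

## 2 Related Work

**Robust aggregation.** Arieli, Babichenko, and Smorodinsky [2] introduced the worst-case comparison with an omniscient Bayesian. Later work on conditionally independent signals includes [7, 10]. Weak substitutes is due to Chen and Waggoner [6], and [20] solves the interval and median formats under that condition.

The closest work is [15]. It proves the ceiling $2/n-1/n^2$ for prior-free functions of means and the ceiling $4n/(n+1)^2$ for linear extremization. Neyman's thesis [14] gives a ceiling of about $4/n$ for nonlinear functions of means. We prove that these ceilings are asymptotically attained, that linear rules are exactly optimal, and that the known-prior ceiling holds for all protocols.

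**Richer elicitation and agreement.** Second-order reports help in several models [16, 17]. In the independent-pieces model of [8], which satisfies projective substitutes, $n$ suitable questions give ratio $1$, and reasoning of order $\omega(\sqrt n)$ gives ratio $1-o(1)$. Bayesians can reach approximate agreement with few bits [1], and agreement implies accuracy under substitutes conditions that persist after conditioning on the conversation [9, 12]. Our results show that projective substitutes, an ex ante condition, gives no such guarantee.

**Techniques.** Linear combination of forecasts goes back to Bates and Granger [5]. Minimax arguments over covariance sets are standard in robust estimation [21], and turning semidefinite solutions into hard instances is a familiar pattern [18]. Neyman and Roughgarden [15] used threshold secret sharing for weak substitutes and observed that their construction violates projective substitutes. We share a separate secret within each coalition, as in [11]. We protect the shares against communication using the discrepancy bound of Babai, Nisan, and Szegedy [3], an idea taken from the leakage-resilient secret sharing of Kumar, Meka, and Sahai [13].

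## 3 Model

There are $n\ge2$ experts. An *information structure* $\theta$ is the joint law of a square-integrable real outcome $Y$ and signals $S_1,\dots,S_n$ in standard Borel spaces. Write $S_A=(S_i)_{i\in A}$ and $A+i=A\cup\{i\}$. For $A,B\subseteq[n]$, define
$$
M_A=\mathbb E[Y\mid S_A],\qquad M_{B\to A}=\mathbb E[M_B\mid S_A],
$$
$$
v(A)=\operatorname{Var}(M_A),\qquad D(A,B)=\mathbb E[(M_B-M_{B\to A})^2].
$$
Thus $D(A,B)$ is the error of coalition $A$ in predicting the forecast of $B$. We abbreviate $\mu=\mathbb EY$, $M=M_{[n]}$, $M_i=M_{\{i\}}$, $V=v([n])$, and $\bar M=n^{-1}\sum_iM_i$.

**Benchmark.** A prediction $F$ is a function of the signals and independent randomness. Its regret and approximation ratio are
$$
R(F,\theta)=\mathbb E[(F-Y)^2]-\mathbb E[(M-Y)^2]=\mathbb E[(F-M)^2],\qquad \operatorname{AR}(F,\theta)=1-\frac{R(F,\theta)}V .
$$
Statements about ratios concern structures with $V>0$. In section titles, "upper bound" and "lower bound" refer to regret.

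**Definition 3.1 (Substitutes [6, 15]).** A structure satisfies *weak substitutes* if $v$ is submodular. It satisfies *projective substitutes* if $D(A,B)\ge D(A+i,B+i)$ for all $A,B,i$. The two classes are denoted $\Theta_{\rm WS}$ and $\Theta_{\rm PS}$.

**Proposition 3.2 (Equivalent form).** *Projective substitutes is equivalent to*
$$
D(A,B)\ge D(A,B+i)\qquad\text{for all }A,B\text{ and all }i\in A. \tag{3.1}
$$
*It implies weak substitutes, and it implies*
$$
D(A,B)\ge v(A\cup B)-v(A). \tag{3.2}
$$

See Appendix A for the proof.

**Rules and protocols.** A *prior-free rule* is a measurable, possibly randomized, function of the experts' $n$ posterior distributions of $Y$. This includes every rule based on means, medians, or intervals. A protocol has much more power. Below, a *committee* is a set of at most $k$ experts who see one another's signals, so $k=1$ is the usual setting of individual experts.

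**Definition 3.3 (Protocol).** A *$(k,L)$-protocol for $\theta$* may be designed with full knowledge of $\theta$. It uses an independent random seed $\omega$ and has two phases.

1. *Belief reports.* There is a finite or countable sequence of questions. For each question, a committee $A$ is shown a message $T$ computed from $\omega$ and the earlier answers. It reports any function of its conditional law, given $(S_A,T)$, of the tuple consisting of $Y$, all forecasts $M_B$, the seed, and the earlier answers. Precision is unlimited.
2. *Free communication.* There are $L$ rounds. In each, a committee chosen from the public record announces one bit, an arbitrary function of its signals and that record. The record consists of $\omega$, all answers, and the earlier bits.

The prediction is any function of the final record. All functions are measurable.

The first phase covers quantiles, belief hierarchies, the elicitable queries of [8], and repeated public revision of beliefs. The second covers every discussion of at most $L$ bits. Some bound of this kind is necessary, since otherwise the experts could transmit their signals. We allow $L$ to be arbitrarily large, provided it does not depend on $\theta$.

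For a class $\Theta$, define
$$
\pi(\Theta)=\sup_{\text{prior-free }F}\ \inf_{\theta\in\Theta}\operatorname{AR}(F,\theta),\qquad
\kappa(\Theta,k)=\sup_{L}\ \inf_{\theta\in\Theta}\ \sup_{(k,L)\text{-protocols }F\text{ for }\theta}\operatorname{AR}(F,\theta).
$$
Write $\pi_n=\pi(\Theta_{\rm PS})$ and $\kappa_n=\kappa(\Theta_{\rm PS},1)$.

**Definition 3.4 (Covariance class).** Let $\mathcal K$ be a closed convex cone of matrices. A *covariance class* is the set of structures with $(\operatorname{Cov}(M_A,M_B))_{A,B}\in\mathcal K$, or the intersection of that set with $\Theta_{\rm PS}$. We require that it contain a structure with $V>0$.

Both $\Theta_{\rm WS}$ and $\Theta_{\rm PS}$ are covariance classes. One may also impose approximate submodularity, a ranking of the experts by accuracy, or a known covariance matrix of forecasts up to scale.

## 4 Aggregation of Individual Reports

**Theorem 4.1 (Optimality of simple and extremized averages).** *For every $n\ge2$, the following hold under projective substitutes.*

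1. *The simple average $\bar M$ has worst-case ratio $\pi_n$.*
2. *For some constant $d_n$, the rule $\mu+d_n(\bar M-\mu)$ has worst-case ratio $\kappa_n$.*

*Both optimal values are unchanged if the outcome is required to be binary.*

The second rule uses only the prior mean and one number from each expert. Its guarantee matches that of protocols tailored to the information structure.

**Theorem 4.2 (Optimal ratios).** *Let $\tilde n=n+\frac n{n-1}\sum_{t=1}^{n-1}\frac1t$. Then*
$$
\max\Big\{\frac2{n+1},\ \frac2n-\frac1{n^2}-\frac{784}{n^3}\Big\}\le\pi_n\le\frac2n-\frac1{n^2},
\qquad
\frac{4\tilde n}{(\tilde n+1)^2}\le\kappa_n\le\frac{4n}{(n+1)^2}.
$$
*Every optimal factor satisfies $n\kappa_n/2\le d_n<2$. Hence $\kappa_n=4/n-O(n^{-2}\log n)$ and $d_n=2-O(n^{-1}\log n)$.*

**Other restrictions on information.** Theorem 4.1 is a case of the following statement.

**Theorem 4.3 (Optimality of linear pools).** *For every covariance class $\Theta$, some rule $\mu+\sum_iw_i(M_i-\mu)$ with fixed weights attains $\kappa(\Theta,1)$. Some rule $\sum_iw_i'M_i$ with $\sum_iw_i'=1$ attains $\pi(\Theta)$. Both values are unchanged if the outcome is required to be binary. If $\Theta$ is invariant under relabeling the experts, each rule can be chosen with equal weights.*

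Section 4.1 proves the guarantees for averaging. Section 4.2 reduces the worst case for linear rules to a finite-dimensional convex problem. Section 4.3 turns each feasible point of that problem into information structures on which nothing beats linear rules. Section 4.4 assembles the proofs.

### 4.1 Upper Bound

Put $y_A=M_A-\mu\in L^2$, and define
$$
q=\operatorname{Var}(\bar M),\qquad s=\frac1n\sum_i\mathbb E[(M_i-\bar M)^2].
$$
Since $\langle y_{[n]},y_i\rangle=\|y_i\|^2$ and $n^{-1}\sum_i\|y_i\|^2=q+s$, every real $d$ satisfies
$$
V-R\big(\mu+d(\bar M-\mu),\theta\big)=d(2-d)q+2ds. \tag{4.1}
$$
It therefore suffices to bound $V$ in terms of $q$ and the disagreement $s$. The analysis in [15] compares pairs of experts. We instead let a growing coalition predict the next expert's forecast.

**Lemma 4.4 (Disagreement bounds total information).** *Under projective substitutes,*
$$
V\le q+(\tilde n+1)s\qquad\text{and}\qquad V\le\frac{n+1}2\,(q+2s).
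$$

*Proof.* Let $a$ be the average of $\|y_i\|^2$, let $c$ be the average of $\langle y_i,y_j\rangle$ over $i\ne j$, and set $x=a-c$. Then $q=c+x/n$ and $s=(n-1)x/n$.

Order the experts. Let $B$ consist of the first $t$, and let $j$ be the next. For any real $\lambda_t$, inequality (3.2) gives
$$
v(B+j)-v(B)\le D(B,\{j\})\le\Big\|y_j-\lambda_t\sum_{i\in B}y_i\Big\|^2 .
$$
Summing over $t$ and averaging over all orders yields
$$
V\le\sum_{t=0}^{n-1}\Big[x(1+t\lambda_t^2)+c(1-t\lambda_t)^2\Big]. \tag{4.2}
$$

First take $\lambda_t=1/t$ for $t\ge1$. This gives
$$
V\le a+x\sum_{t=1}^{n-1}\Big(1+\frac1t\Big)=q+(\tilde n+1)s.
$$

Next take $\lambda_t=1/(n+t)$ and substitute $c=q-x/n$ in (4.2):
$$
V\le q\sum_{t=0}^{n-1}\frac{n^2}{(n+t)^2}+x\sum_{t=0}^{n-1}\Big(1-\frac{n-t}{(n+t)^2}\Big).
$$
By convexity of $u^{-2}$, the first sum is at most
$$
1+n^2\int_{n+1/2}^{2n-1/2}\frac{du}{u^2}=1+\frac{n^2(n-1)}{(n+\frac12)(2n-\frac12)}\le\frac{n+1}2 .
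$$
The second sum is at most $n-1/n$, and $x(n-1/n)=(n+1)s$. ∎

By (4.1), the simple average has ratio at least $2/(n+1)$. Appendix C proves its other guarantee in Theorem 4.2. For $d=2\tilde n/(\tilde n+1)$, we obtain
$$
d(2-d)q+2ds=\frac{4\tilde n}{(\tilde n+1)^2}\big(q+(\tilde n+1)s\big)\ge\frac{4\tilde n}{(\tilde n+1)^2}\,V. \tag{4.3}
$$

### 4.2 Reduction to Euclidean Configurations

A *configuration* consists of a finite-dimensional Euclidean space $H$, subspaces $(H_A)_{A\subseteq[n]}$ increasing in $A$ with $H_\varnothing=\{0\}$, and a unit vector $y\in H_{[n]}$. Let $P_A$ be the orthogonal projection onto $H_A$, and set
$$
y_A=P_Ay,\qquad z_{A,B}=P_Ay_B,\qquad D(A,B)=\|y_B-z_{A,B}\|^2 .
$$
Fix a covariance class $\Theta$. A configuration is *feasible* if $(\langle y_A,y_B\rangle)_{A,B}\in\mathcal K$ and, when $\Theta$ requires projective substitutes, (3.1) holds. Let $\mathcal G$ be the set of Gram matrices of the vectors $(z_{A,B})$ over all feasible configurations.

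**Lemma 4.5.**

1. *The set $\mathcal G$ is compact and convex.*
2. *Every $\theta\in\Theta$ with $V>0$ gives a feasible configuration with $y_A=(M_A-\mu)/\sqrt V$.*
3. *Replacing each $H_{\{i\}}$ by $\operatorname{span}(y_i)$ preserves feasibility and all the vectors $y_A$.*

*Proof.* A family $(z_{A,B})$ comes from a configuration if and only if, writing $y_B=z_{B,[n]}$,
$$
\|y_{[n]}\|^2=1,\qquad \|z_{\varnothing,B}\|^2=0,\qquad \langle y_B-z_{A,B},\,z_{A',B'}\rangle=0 \tag{4.4}
$$
for all $B,B'$ and all $A'\subseteq A$. Necessity is immediate. For sufficiency, take $y=y_{[n]}$ and $H_A=\operatorname{span}\{z_{A',B'}:A'\subseteq A,\ B'\subseteq[n]\}$.

Conditions (4.4) and (3.1) are linear in the Gram matrix, $\mathcal K$ is closed and convex, and all the vectors have norm at most one. This proves part 1. For part 2, the vectors $z_{A,B}=(M_{B\to A}-\mu)/\sqrt V$ satisfy (4.4) and inherit feasibility from $\theta$.

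In part 3, the subspaces remain increasing and no $y_A$ changes. Only the instances of (3.1) with $A=\{i\}$ are affected. Their left side can only increase, while their right side remains $\|y_{B+i}-y_i\|^2$. ∎

### 4.3 Matching Lower Bound

The next lemma lets us prescribe what every coalition knows, while keeping the knowledge of large coalitions out of reach of protocols.

**Lemma 4.6 (Secret sharing that resists communication).** *Let $Y\in[0,1]$ and random vectors $X=(X_C)_{\varnothing\ne C\subseteq[n]}$ have any joint law. Put*
$$
\mathcal F_A=\sigma(X_C:C\subseteq A),\qquad \mathcal F_{\le k}=\sigma(X_C:|C|\le k).
$$
*For all $1\le k<n$, $L\ge0$, and $\varepsilon>0$, there are signals $S_1,\dots,S_n$ with the following properties.*

1. *For every $A$ and every bounded measurable function $W$ of $(Y,X)$, we have $\mathbb E[W\mid S_A]=\mathbb E[W\mid\mathcal F_A]$.*
2. *Every $(k,L)$-protocol has regret at least $\mathbb E\big[(M-\mathbb E[Y\mid\mathcal F_{\le k}])^2\big]-\varepsilon$.*

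Appendix B contains the proof. We apply the lemma to projections of a point $\xi$ drawn uniformly from the unit sphere of an $N$-dimensional space. For all vectors $u,u'$ and every orthogonal projection $P$,
$$
\mathbb E[\langle u,\xi\rangle\langle u',\xi\rangle]=\frac{\langle u,u'\rangle}N,\qquad \mathbb E[\xi\mid P\xi]=P\xi. \tag{4.5}
$$
The second identity holds because the reflection $2P-I$ preserves the law of $\xi$ and fixes $P\xi$.

**Proposition 4.7 (Protocols).** *Fix a feasible configuration, $1\le k<n$, $L\ge0$, $\varepsilon>0$, and $\mu\in(0,1)$. Let $P_{\le k}$ be the projection onto $\sum_{|A|\le k}H_A$. There is a structure $\theta\in\Theta$, with a binary outcome and prior $\mu$, on which every $(k,L)$-protocol has ratio at most $\|P_{\le k}y\|^2+\varepsilon$.*

*Proof.* Let $N=\dim H$ and $0<r\le\min\{\mu,1-\mu\}$. Draw $\xi$ uniformly from the unit sphere of $H$, and set
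$$
X_C=P_C\xi,\qquad Y\mid\xi\sim\operatorname{Bernoulli}\big(\mu+r\langle y,\xi\rangle\big).
$$
Then $\mathcal F_A=\sigma(P_A\xi)$ and $\mathcal F_{\le k}=\sigma(P_{\le k}\xi)$. Apply Lemma 4.6 with error $\varepsilon r^2/N$. By part 1 of that lemma and (4.5),
$$
M_A=\mu+r\langle y_A,\xi\rangle,\qquad M_{B\to A}=\mu+r\langle z_{A,B},\xi\rangle .
$$
All covariances equal the corresponding inner products times $r^2/N$. Hence $\theta\in\Theta$ and $V=r^2/N$.

Similarly, $\mathbb E[Y\mid\mathcal F_{\le k}]=\mu+r\langle P_{\le k}y,\xi\rangle$. By part 2 of the lemma, every protocol has regret at least $(\|y-P_{\le k}y\|^2-\varepsilon)V$. ∎

**Proposition 4.8 (Prior-free rules).** *For every feasible configuration, every prior-free rule has worst-case ratio at most*
$$
1-\min_{\sum_iw_i=1}\Big\|y-\sum_iw_iy_i\Big\|^2
$$
*over the binary-outcome structures in $\Theta$.*

*Proof.* Fix $0<\eta\le1$, and draw $(\zeta,\xi)$ uniformly from the unit sphere of $\mathbb R\oplus H$. Given $\zeta$, the vector $\xi$ is uniform on a sphere of radius $\sqrt{1-\zeta^2}$. The preceding construction, with $\mu=\frac12+\frac\zeta4$ and $r=\frac\eta4\sqrt{1-\zeta^2}$, gives $\theta_\zeta\in\Theta$ with
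$$
M=\tfrac12+\tfrac14\big\langle(1,\eta y),(\zeta,\xi)\big\rangle,\qquad
M_i=\tfrac12+\tfrac14\big\langle(1,\eta y_i),(\zeta,\xi)\big\rangle .
$$
The outcome is binary, so a prior-free rule $F$ is a randomized function of $M_1,\dots,M_n$. By (4.5), the best such predictor of $M$ under the mixture over $\zeta$ is given by orthogonal projection. Therefore
$$
\mathbb E_\zeta R(F,\theta_\zeta)\ge\frac1{16(N+1)}\min_w\Big\{\Big(1-\sum_iw_i\Big)^2+\eta^2\Big\|y-\sum_iw_iy_i\Big\|^2\Big\}.
$$
Also, $\mathbb E_\zeta V(\theta_\zeta)=\eta^2/(16(N+1))$. If $F$ has ratio at least $\gamma$ on every $\theta_\zeta$, it follows that
$$
1-\gamma\ge\min_w\Big\{\eta^{-2}\Big(1-\sum_iw_i\Big)^2+\Big\|y-\sum_iw_iy_i\Big\|^2\Big\}.
$$
The choice $w=(1,0,\dots,0)$ shows that this minimum is at most one, so a minimizer satisfies $|1-\sum_iw_i|\le\eta$. Adjusting $w_1$ to make the weights sum to one moves $\sum_iw_iy_i$ by at most $\eta$. Letting $\eta\downarrow0$ proves the claim. ∎

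### 4.4 Proofs of Theorems 4.1–4.3

We use the following case of Sion's minimax theorem [19]. Let $\mathcal G$ be compact and convex, and let $\mathcal W$ be convex, each in a topological vector space. If $g(w,G)$ is separately continuous, concave in $w$, and affine in $G$, then $\sup_w\min_Gg=\min_G\sup_wg$.

*Proof of Theorems 4.3 and 4.1.* For $G\in\mathcal G$, put
$$
g(w,G)=1-\Big\|y-\sum_iw_iy_i\Big\|^2,\qquad\varphi(w)=\min_{G\in\mathcal G}g(w,G).
$$
By Lemma 4.5(2), the rule $\mu+\sum_iw_i(M_i-\mu)$ has worst-case ratio at least $\varphi(w)$. It is a $(1,0)$-protocol, and it is prior-free when $\sum_iw_i=1$.

Let $\mathcal W$ be either $\mathbb R^n$ or the hyperplane $\sum_iw_i=1$. Sion's theorem gives $G^*\in\mathcal G$ with
$$
\sup_{w\in\mathcal W}\varphi(w)=\sup_{w\in\mathcal W}g(w,G^*).
$$
If $\mathcal W$ is the hyperplane, Proposition 4.8 shows that no prior-free rule exceeds this value. If $\mathcal W=\mathbb R^n$, apply Lemma 4.5(3) to a configuration for $G^*$. The new configuration has $\|P_{\le1}y\|^2=\sup_wg(w,G^*)$, so by Proposition 4.7 no protocol exceeds this value. Both propositions use only binary outcomes.

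To see that the suprema are attained, let $\Sigma(G)=(\langle y_i,y_j\rangle)_{i,j}$, and choose $G_0\in\mathcal G$ maximizing its rank. The matrix $\Sigma((G+G_0)/2)$ has kernel $\ker\Sigma(G)\cap\ker\Sigma(G_0)$. Maximality therefore gives $\ker\Sigma(G_0)\subseteq\ker\Sigma(G)$ for every $G$. So the continuous function $\varphi$ descends to $\mathbb R^n/\ker\Sigma(G_0)$. There it tends to $-\infty$ at infinity, because $\varphi\le g(\cdot,G_0)$. It thus attains its supremum on every affine subspace.

Finally, the worst-case ratio of a linear rule is concave in its weights. For a symmetric class, averaging optimal weights over permutations preserves optimality. Taking $\Theta=\Theta_{\rm PS}$ gives Theorem 4.1. ∎

**Exact values.** Let $b=(\|y_i\|^2)_i$. The proof shows that
$$
\pi_n=\min_{G\in\mathcal G}g\big((\tfrac1n,\dots,\tfrac1n),G\big),\qquad
\kappa_n=\min\Big\{t:\ G\in\mathcal G,\ \begin{pmatrix}\Sigma(G)&b\\ b^{\mathsf T}&t\end{pmatrix}\succeq0\Big\}.
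$$
Here $\mathcal G$ consists of the positive semidefinite matrices satisfying (4.4) and (3.1), so both are semidefinite programs.

*Proof of Theorem 4.2.* The lower bounds on $\pi_n$ and $\kappa_n$ come from Section 4.1 and Appendix C. The upper bound on $\kappa_n$ follows from Proposition 4.7 and the case $k=1$ of Proposition 5.2 below.

Let $Y$ be the sum of $n$ independent fair signs, one observed by each expert. Then $D(A,B)=|B\setminus A|$, so (3.1) holds. Extremizing by $d$ has ratio $2d/n-d^2/n^2$. By Theorem 4.1, this gives $\pi_n\le2/n-1/n^2$ and $d_n\ge n\kappa_n/2$.

If instead every expert observes $Y$, then (3.1) again holds and the ratio is $d(2-d)$. Since $\kappa_n>0$, this forces $d_n<2$. ∎

## 5 Aggregation with Committees

We now allow any $k$ experts to pool their signals. The committees may overlap, and they may be chosen adaptively.

**Theorem 5.1 (The value of committees).** *For all $1\le k<n$,*
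$$
\kappa_{\lceil n/k\rceil}\le\kappa(\Theta_{\rm PS},k)\le\frac{4nk}{(n+k)^2},\qquad\kappa(\Theta_{\rm WS},k)=\frac kn .
$$
*In particular, $\kappa(\Theta_{\rm PS},k)=(4+o(1))k/n$ whenever $k=o(n)$.*

In that regime, it is asymptotically optimal to split the experts into disjoint committees, collect one mean from each, and extremize their average.

### 5.1 Upper Bound

Partition the experts into $\lceil n/k\rceil$ committees and regard each committee as one expert. Repeated application of (3.1) shows that the new structure satisfies projective substitutes. It has the same $M$ and $V$, so Theorem 4.1 gives ratio at least $\kappa_{\lceil n/k\rceil}$.

Under weak substitutes, let $\bar v(t)$ be the average value of a coalition of size $t$. Submodularity makes $\bar v$ concave, so $\bar v(k)\ge kV/n$. By Jensen's inequality, the average of $M_A$ over all $|A|=k$ has regret at most
$$
V-\bar v(k)\le(1-k/n)V. \tag{5.1}
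$$

### 5.2 Matching Lower Bound

In the next configuration, each expert sees a private component plus a common one. Only coalitions of more than $k$ experts can separate the two. Such a sudden disclosure would normally violate substitutes. We avoid this by arranging that a coalition of size $k$ already gives the common component its correct weight.

**Proposition 5.2.** *For $1\le k<n$, some configuration satisfies (3.1) and has $\|P_{\le k}y\|^2=4nk/(n+k)^2$.*

*Proof.* Let $e_0,\dots,e_n$ be orthonormal, and define
$$
h_j=e_j+\frac{e_0}{\sqrt k},\qquad y=\sqrt k\,e_0+\sum_{j=1}^ne_j,\qquad
H_A=\begin{cases}\operatorname{span}\{h_j:j\in A\},&|A|\le k,\\ \operatorname{span}\big(\{e_0\}\cup\{e_j:j\in A\}\big),&|A|>k.\end{cases}
$$
These subspaces increase with $A$. We normalize $y$ at the end.

We have $\langle y,h_j\rangle=2$ and $\langle h_i,h_j\rangle=\mathbf 1\{i=j\}+1/k$. Hence, for any $B$ of size $t$, the projection of $y$ onto $\operatorname{span}\{h_j:j\in B\}$ is $\frac{2k}{k+t}\sum_{j\in B}h_j$. For $t>k$, we have $y_B=\sqrt k\,e_0+\sum_{j\in B}e_j$. For every $t$, therefore,
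$$
y_B=\alpha_t\sum_{j\in B}h_j-\frac{(t-k)_+}{\sqrt k}\,e_0,\qquad\alpha_t=\max\Big\{1,\frac{2k}{k+t}\Big\}.
$$
Let $b=|B\setminus A|$. The vectors $h_j$ with $j\in A$ lie in $H_A$, and the vectors $e_j$ with $j\in[n]\setminus A$ are orthogonal to both $H_A$ and $e_0$. It follows that
$$
D(A,B)=\alpha_t^2\,b+\frac{\big(\alpha_tb-(t-k)_+\big)^2}{k}\operatorname{dist}(e_0,H_A)^2 .
$$

Adding $i\in A\setminus B$ to $B$ increases $t$ and leaves $b$ unchanged, so the first term does not increase. If $|A|>k$, the second term is zero. If $|A|\le k$, then $t-k\le t-|A\cap B|=b$, both before and after the addition. Thus $\alpha_tb-(t-k)_+$ stays nonnegative and does not increase. This proves (3.1).

Finally, $\sum_{|A|\le k}H_A=\operatorname{span}\{h_1,\dots,h_n\}$, so $\|P_{\le k}y\|^2=4nk/(n+k)$. Dividing by $\|y\|^2=n+k$ gives the result. ∎

### 5.3 Proof of Theorem 5.1

Section 5.1 and Propositions 4.7 and 5.2 give the bounds for projective substitutes. Theorem 4.2 then gives the asymptotics.

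For weak substitutes, we use the random threshold of [15]. Let $Y$ be a fair bit, and let $K$ be independent and uniform on $[n]$. Set $X_C=Y$ if $|C|\ge K$, and $X_C=1/2$ otherwise. Lemma 4.6 gives a structure with $M_A=X_A$ for nonempty $A$. Thus $v(A)=|A|/(4n)$, which is submodular, and $V=1/4$.

The forecast $\mathbb E[Y\mid\mathcal F_{\le k}]$ equals $Y$ if $K\le k$ and $1/2$ otherwise. Every $(k,L)$-protocol therefore has regret at least
$$
\frac{n-k}{4n}-\varepsilon. \tag{5.2}
$$
Letting $\varepsilon\downarrow0$ matches (5.1). ∎

## 6 Aggregation of Bounded Outcomes

We turn to the criterion of [2, 20], additive regret for $Y\in[0,1]$. Let $\mathcal P$ be a weakly closed convex set of probability laws. A *convex class* is the set of structures with $Y\in[0,1]$ for which the law of $(Y,(M_A)_{A\ne\varnothing})$ belongs to $\mathcal P$, or the intersection of that set with $\Theta_{\rm PS}$.

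Examples include a known prior and known marginal distributions of the forecasts. Weak substitutes is another. Its nontrivial inequalities are linear in the moments $\mathbb EM_A^2$, except for those of the form $\mathbb E[M_i^2+M_B^2-M_{B+i}^2]\ge\mu^2$, which are convex constraints.

**Theorem 6.1 (Posterior means suffice).** *For every nonempty convex class $\Theta$ and every $L$,*
$$
\inf_f\ \sup_{\theta\in\Theta}R\big(f(M_1,\dots,M_n),\theta\big)=\sup_{\theta\in\Theta}\ \inf_{(1,L)\text{-protocols }F\text{ for }\theta}R(F,\theta),
$$
*where $f$ ranges over continuous maps $[0,1]^n\to[0,1]$.*

*Proof.* Each $f$ defines a protocol, so the left side is at least the right side.

For the converse, consider $[0,1]$-valued random variables $Y$ and $(Z_{A,B})_{A,B\ne\varnothing}$. Write $Z_A=Z_{A,[n]}$, and let $\mathcal A_A$ be generated by all $Z_{C,B}$ with $C\subseteq A$. Let $\Lambda$ be the set of joint laws such that:

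- $Z_A=\mathbb E[Y\mid\mathcal A_A]$ and $Z_{A,B}=\mathbb E[Z_B\mid\mathcal A_A]$;
- the law of $(Y,(Z_A)_A)$ belongs to $\mathcal P$;
- if projective substitutes is required, the numbers $\mathbb E[(Z_B-Z_{A,B})^2]$ satisfy (3.1) for nonempty $B$.

The first condition can be tested against continuous functions, so it is linear and weakly closed in the law. Thus $\Lambda$ is convex and compact. Every $\theta\in\Theta$ gives a member of $\Lambda$ through $Z_{A,B}=M_{B\to A}$. By Sion's theorem and the density of continuous functions in $L^2$, the left side of the theorem is at most
$$
\inf_f\max_{\lambda\in\Lambda}\mathbb E_\lambda\big[(Z_{[n]}-f(Z_1,\dots,Z_n))^2\big]
=\max_{\lambda\in\Lambda}\mathbb E_\lambda\big[(Z_{[n]}-\mathbb E_\lambda[Y\mid Z_1,\dots,Z_n])^2\big]. \tag{6.1}
$$

Take a maximizing $\lambda$. Apply Lemma 4.6 with $k=1$, with $X_{\{i\}}=Z_i$, and with $X_C=(Z_{C,B})_B$ for $|C|\ge2$. Since $\mathcal F_A\subseteq\mathcal A_A$, the resulting structure has $M_A=Z_A$ for all nonempty $A$, and $M_{B\to A}=Z_{A,B}$ for $|A|\ge2$.

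For $A=\{i\}$, the left side of (3.1) can only have increased, and its right side is unchanged. The instances with $B=\varnothing$ hold automatically. Hence the structure belongs to $\Theta$. By Lemma 4.6(2), every $(1,L)$-protocol on it has regret at least (6.1) minus an arbitrarily small $\varepsilon$. ∎

**Explicit regret bounds.** Our earlier estimates also give concrete values under this criterion.

**Corollary 6.2.** *Let $Y\in[0,1]$.*

1. *Under weak substitutes, the optimal worst-case regret of $(k,L)$-protocols is $(n-k)/(4n)$, for every $k<n$ and every $L$.*
2. *Under projective substitutes, the rule $\frac12+d(\bar M-\frac12)$ with $d=2\tilde n/(\tilde n+1)$ has regret at most $(d-1)^2/4=\frac14-\frac{1-o(1)}n$.*

*Proof.* Part 1 follows from (5.1), (5.2), and $V\le1/4$.

For part 2, inequality (4.3) says that $\mu+d(\bar M-\mu)$ has regret at most $(d-1)^2V$. Its error has mean zero, so replacing $\mu$ by $1/2$ adds $(d-1)^2(\mu-\frac12)^2$. Finally, $V+(\mu-\frac12)^2=\mathbb E[(M-\frac12)^2]\le\frac14$. Clipping the prediction to $[0,1]$ can only help. ∎

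For $k=1$, the value in part 1 was known to be optimal among functions of means [15, 20]. The corollary shows that no choice of quantiles, higher-order questions, or bounded discussion improves on it.

## 7 Discussion and Future Work

Under ex ante substitutes conditions, an aggregator who knows the prior gains nothing in the worst case by asking for more than posterior means. Pooling raw evidence does help, in proportion to the size of the groups that pool it. The hard structures are artificial and depend on the communication budget. They show that any guarantee for richer elicitation must use assumptions outside the classes considered here, such as the independence in [8] or the conditional substitutes of [9, 12].

Three questions remain open. We characterize $\pi_n$ and $\kappa_n$ by semidefinite programs but have no closed form for $n\ge3$. We do not know whether the logarithm in the error term for $\kappa_n$ is necessary. Finally, Theorem 6.1 reduces additive regret under projective substitutes to mean reports, but does not determine its exact value.

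## References

[1] S. Aaronson. The complexity of agreement. *STOC*, 2005.

[2] I. Arieli, Y. Babichenko, and R. Smorodinsky. Robust forecast aggregation. *PNAS*, 115(52), 2018.

[3] L. Babai, N. Nisan, and M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. *Journal of Computer and System Sciences*, 45(2), 1992.

[4] J. Baron, B. Mellers, P. Tetlock, E. Stone, and L. Ungar. Two reasons to make aggregated probability forecasts more extreme. *Decision Analysis*, 11(2), 2014. (Background on extremization.)

[5] J. M. Bates and C. W. J. Granger. The combination of forecasts. *Operational Research Quarterly*, 20(4), 1969.

[6] Y. Chen and B. Waggoner. Informational substitutes. *FOCS*, 2016.

[7] Z. Chen, C. Peng, and W. Tang. Prior-agnostic robust forecast aggregation. arXiv:2604.24517, 2026.

[8] R. Frongillo, M. Monroe, E. Neyman, and B. Waggoner. Robust forecast aggregation via additional queries. arXiv:2512.05271, 2025.

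[9] R. Frongillo, E. Neyman, and B. Waggoner. Agreement implies accuracy for substitutable signals. arXiv:2111.03278, 2021.

[10] Y. Guo, J. Hartline, Z. Huang, Y. Kong, A. Shah, and F.-Y. Yu. Algorithmic robust forecast aggregation. *EC*, 2025.

[11] M. Ito, A. Saito, and T. Nishizeki. Secret sharing scheme realizing general access structure. *IEEE Globecom*, 1987.

[12] Y. Kong and G. Schoenebeck. False consensus, information theory, and prediction markets. arXiv:2206.02993, 2022.

[13] A. Kumar, R. Meka, and A. Sahai. Leakage-resilient secret sharing against colluding parties. *FOCS*, 2019.

[14] E. Neyman. *Algorithmic Bayesian Epistemology*, Chapter 7. PhD thesis, Columbia University, 2024. arXiv:2403.07949.

[15] E. Neyman and T. Roughgarden. Are you smarter than a random expert? The robust aggregation of substitutable signals. *EC*, 2022. arXiv:2111.03153.

[16] Y. Pan, Z. Chen, and Y. Kong. Robust decision aggregation with second-order information. *WWW*, 2024.

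[17] D. Prelec, H. S. Seung, and J. McCoy. A solution to the single-question crowd wisdom problem. *Nature*, 541, 2017.

[18] P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? *STOC*, 2008.

[19] M. Sion. On general minimax theorems. *Pacific Journal of Mathematics*, 8(1), 1958.

[20] M. Song, Y. Wang, and Y. Kong. Robust aggregation of quantile statistics: from median to interval. arXiv:2611.04860, 2026.

[21] S. Verdú and H. V. Poor. On minimax robustness: a general approach and applications. *IEEE Transactions on Information Theory*, 30(2), 1984.

## A Proof of Proposition 3.2

Inequality (3.1) is the case $i\in A$ of the definition. Conversely, more information cannot increase prediction error, so (3.1) gives
$$
D(A,B)\ge D(A+i,B)\ge D(A+i,B+i).
$$

For $A\subseteq B$, orthogonality gives $D(A,B)=v(B)-v(A)$. The definition then reads $v(B)-v(A)\ge v(B+i)-v(A+i)$, which implies submodularity.

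For general $A$ and $B$, add the members of $A$ to $B$ one at a time in (3.1). This gives $D(A,B)\ge D(A,A\cup B)=v(A\cup B)-v(A)$. ∎

## B Proof of Lemma 4.6

### B.1 The signals

Encode each $X_C$ by a Borel injection as a sequence of bits $(b_{C,m})_{m\ge1}$. We call each pair $(C,m)$ a *block* and assign it a length $\ell=\ell_{C,m}$. Every $j\in C$ receives a share $(c_j,u_j)\in\mathbb F_2\times\mathbb F_2^\ell$. The shares are uniform subject to
$$
\sum_{j\in C}c_j+\sum_{r=1}^\ell\prod_{j\in C}u_{j,r}=b_{C,m}.
$$
Different blocks are drawn independently given $(Y,X)$. The signal $S_i$ is the list of expert $i$'s shares.

Call a block *large* if $|C|>k$, and *small* otherwise. Small blocks have length one. For a large block with $p=|C|$, put $\delta_{C,m}=(1-2^{1-p})^{\ell/2^p}$. Choose the lengths so that
$$
\sum_{\text{large }(C,m)}\delta_{C,m}\le\delta:=2^{-L}\varepsilon .
$$

If $C\subseteq A$, then $S_A$ determines $X_C$. If $C\not\subseteq A$, then $A$ misses some $c_j$ in each block of $C$, so its shares in these blocks are uniform whatever the bits are. Thus $S_A$ determines $\mathcal F_A$, and it is conditionally independent of $(Y,X)$ given $\mathcal F_A$. This proves part 1.

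### B.2 Belief reports

We show by induction that every answer in the first phase is almost surely a function of $\omega$ and $(X_C)_{|C|\le k}$.

Suppose this holds for the earlier answers, and hence for the message $T$ shown to the next committee $A$. By part 1, each $M_B$ is a function of $X$. So the tuple about which $A$ is asked is a function of $Z=(Y,X,\omega)$.

The signal $S_A$ is conditionally independent of $Z$ given $\mathcal F_A$, and $T$ is a function of $Z$. Hence the law of $Z$ given $(S_A,T)$ equals its law given $(\mathcal F_A,T)$. Since $|A|\le k$, the answer has the required form. From now on, we replace each answer by this almost surely equal function.

### B.3 A discrepancy bound

Consider one large block, with $p=|C|$, and put $\chi(u)=(-1)^{\sum_r\prod_ju_{j,r}}$. Suppose that each function $g_j$ takes values in $[-1,1]$ and does not depend on $u_j$. For uniform $u$, the bound of [3] is
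$$
\Big|\mathbb E\Big[\chi(u)\prod_{j\in C}g_j(u)\Big]\Big|\le\delta_{C,m}. \tag{B.1}
$$
To verify it, apply Cauchy–Schwarz once for each $j$. That step removes the factors coming from $g_j$ and replaces $u_j$ by two independent copies $u_j^0,u_j^1$. The $2^p$-th power of the left side is then at most
$$
\mathbb E\prod_{e\in\{0,1\}^C}\chi\big((u_j^{e_j})_{j\in C}\big)=\mathbb E\,(-1)^{\sum_r\prod_j(u_{j,r}^0+u_{j,r}^1)}=(1-2^{1-p})^\ell .
$$

Now fix all the encoded bits. Let $f_1,\dots,f_L$ be $[0,1]$-valued functions of the shares in large blocks, each depending on the shares of at most $k$ experts. We claim that
$$
\Big|\mathbb E_{\rm true}\prod_tf_t-\mathbb E_{\rm unif}\prod_tf_t\Big|\le\delta, \tag{B.2}
$$
where the second expectation uses independent uniform shares.

Suppose first that the functions depend on finitely many blocks. Replace these blocks by uniform ones, one at a time. Relative to the uniform law, the true law of a block has density
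$$
1+(-1)^{b_{C,m}+\sum_jc_j}\chi(u).
$$
Condition on the other blocks and on the $c_j$. Each $f_t$ omits some $u_j$, because $|C|>k$. Grouping the factors accordingly, (B.1) bounds the change in expectation by $\delta_{C,m}$. Summing over blocks gives (B.2).

In general, approximate each $f_t$ in $L^1$ of the uniform law by its conditional expectation given finitely many blocks. The large-block shares of any $k$ experts are uniform under the true law as well, so the approximation errors are the same under both laws. Passing to the limit proves (B.2).

### B.4 Free communication

Let $U$ consist of $\omega$, the variables $(X_C)_{|C|\le k}$, and all shares in small blocks. By Section B.2, $U$ determines the first phase. Put
$$
\hat Y=\mathbb E[Y\mid\mathcal F_{\le k}],\qquad W=Y-\hat Y.
$$
The small shares use only $(X_C)_{|C|\le k}$ and independent randomness. Hence $\mathbb E[W\mid U]=0$. Also, $|W|\le1$.

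Let $\Pi\in\{0,1\}^L$ be the transcript of the second phase. Fix $U$ and a string $\tau$. The indicator of $\Pi=\tau$ is a product of $L$ factors, where factor $t$ checks that the committee selected after $\tau_1,\dots,\tau_{t-1}$ announces $\tau_t$. Each factor depends on the shares of at most $k$ experts. By (B.2),
$$
\big|\mathbb P(\Pi=\tau\mid Y,X,U)-p_0(\tau\mid U)\big|\le\delta,
$$
where $p_0$ is the probability under uniform large-block shares. Since $\mathbb E[W\mid U]=0$, it follows that
$$
\big|\mathbb E[W\mathbf 1\{\Pi=\tau\}\mid U]\big|\le\delta .
$$
Summing over $\tau$ and using $|W|\le1$, we get
$$
\mathbb E\big[\mathbb E[W\mid U,\Pi]^2\big]\le\mathbb E\big|\mathbb E[W\mid U,\Pi]\big|\le2^L\delta=\varepsilon .
$$
The prediction $F$ is a function of $(U,\Pi)$. Therefore
$$
\mathbb E[(F-Y)^2]\ge\mathbb E\big[(W-\mathbb E[W\mid U,\Pi])^2\big]\ge\mathbb E[W^2]-\varepsilon .
$$
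Finally, $M=\mathbb E[Y\mid\mathcal F_{[n]}]$ gives $\mathbb E[W^2]=\mathbb E[(Y-M)^2]+\mathbb E[(M-\hat Y)^2]$. Subtracting $\mathbb E[(Y-M)^2]$ proves part 2. ∎

## C The Sharper Bound for Simple Average

We prove that $\operatorname{AR}(\bar M,\theta)\ge2/n-1/n^2-784/n^3$ under projective substitutes. The constant is not optimized.

Use the notation of Lemma 4.4. Since $0<V\le na$, we may rescale so that $a=1$. Then $c\le1$, and (4.1) gives
$$
V-R(\bar M,\theta)=2-\frac1n-\Big(1-\frac1n\Big)c\ \ge1. \tag{C.1}
$$
If $c\le784/n^2$, the claim follows from $V\le n$. Assume from now on that $c>784/n^2$, which forces $n>28$.

Order the experts uniformly at random. Let $B$ consist of the first $t$, let $j$ be the next, and write $\operatorname{Av}$ for the average over orders. Let $P_A$ denote conditional expectation given $S_A$, and define
$$
r_t=\operatorname{Av}\big[v(B)+v(\{j\})-v(B+j)\big].
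$$
Applying (3.2) to the pairs $(B,\{j\})$ and $(\{j\},B)$ gives
$$
\operatorname{Av}\|P_By_j\|^2\le r_t,\qquad\operatorname{Av}\|P_{\{j\}}y_B\|^2\le r_t .
$$
In particular, $r_t\ge0$. Telescoping gives $\operatorname{Av}v(B)\le t$ and $V=n-\sum_{t=0}^{n-1}r_t$.

The variable $u=\sum_{i\in B}y_i-y_B$ is determined by $S_B$, and
$$
\operatorname{Av}\|u\|^2=t+t(t-1)c-2t+\operatorname{Av}v(B)\le t^2c .
$$
By Cauchy–Schwarz,
$$
tc=\operatorname{Av}\langle u,P_By_j\rangle+\operatorname{Av}\langle P_{\{j\}}y_B,y_j\rangle\le(t\sqrt c+1)\sqrt{r_t}.
$$
For $t\ge n/4$, we have $t\sqrt c\ge7$, and hence
$$
r_t\ge c\Big(\frac{t\sqrt c}{1+t\sqrt c}\Big)^2\ge\frac{49}{64}\,c\ge\frac34\,c .
$$
There are $\lfloor3n/4\rfloor\ge2n/3$ such values of $t$ below $n$. Therefore $V\le n(1-c/2)$.

The quantity in (C.1) is at least $(2-1/n)(1-c/2)$. Dividing by $V$ gives $\operatorname{AR}(\bar M,\theta)\ge2/n-1/n^2$ in this case, which completes the proof. ∎
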